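\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem*{oss}{Remark}
\newtheorem*{nota}{Notation}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\zeta}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Explicit uniformizers of radical extensions of $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for a uniformizer of
$\Q_p(\z_{p^m},\sqrt[p^n]{a})$, valid for all $m$ and $n$. This answers a
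question of Viviani; for $a=p$, formulas were known when $m\leq2$ or $n=1$.
The method covers the radical extensions of an arbitrary $p$-adic field,
$p=2$ included. Its main ingredient is an explicit form, for Kummer
extensions, of Tate's theorem on almost \'etale extensions.\\
As an application, we construct a norm-compatible system of uniformizers in
the false Tate curve extension.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct uniformizers for the radical extensions of
$p$-adic fields, with no restriction on the base field, on the exponents or
on the radicands. The basic example is the family
$$K_{m,n}=\Q_p(\z_{p^m},\sqrt[p^n]{p})\qquad(p\text{ odd},\ m,n\geq1),$$
whose union is the false Tate curve extension of $\Q_p$. The field $K_{m,n}$
is totally ramified of degree $(p-1)p^{m+n-1}$. The valuations of
$1-\z_{p^m}$ and $\sqrt[p^n]{p}$ generate a subgroup of index
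$p^{\min(m-1,n)}$ of its value group, and the missing denominator has to be
produced by cancellation.

For abelian extensions, uniformizers come from cyclotomy and from the theory
of Lubin and Tate \cite{lt}. Radical extensions are the next case. Integral
bases for prime exponent go back to Westlund \cite{wes} and Komatsu
\cite{kom}. Viviani \cite{viv} computed the ramification groups of
$\Q_p(\z_{p^m},\sqrt[p^n]{a})$ for $n\leq m$, under a hypothesis on the
valuation of $a$, starting from uniformizers for $m=1$. In remarks (2) and
(3) of his introduction he left open the problem of finding a uniformizer
for the remaining $a$, and that of finding one for the whole extension. The
second problem was taken up for $a=p$. Bellemare and Lei \cite{bl} solved it
for $K_{2,1}$. Wang and Yuan solved it for $K_{2,n}$ \cite{wy1} and for
$K_{m,1}$ \cite{wy2}, and proved the existence of recurrence polynomials for
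the other layers. A uniformizer of any single field can of course be found
by an algorithm, but to our knowledge no formula was available for $K_{m,n}$
with $m\geq3$ and $n\geq2$. The question is also of interest because this
tower underlies the theory of $(\varphi,\tau)$-modules \cite{car}, and its
field of norms is still being studied \cite{yuan}.

Our results go in three directions. The first is the solution of both
problems of Viviani (Theorems \ref{t:tate} and \ref{t:qp}). For $a=p$ it
reads as follows. Let $\theta=\sqrt[p^n]{p}$, let $g$ be a primitive root
modulo $p^2$, and put $M=m+4n+2$, $D=(p-1)p^{M-n-1}$ and
\begin{equation}\label{e:W}
W(X)=\frac1{1-X}\sum_{j=0}^{p^n-1}\theta^{-j}\prod_{i=0}^{jD-1}
\bigl(1-X^{g^i}\bigr).
\end{equation}
Then a uniformizer of $K_{m,n}$ is
\begin{equation}\label{e:pi}
\pi_{m,n}=\frac{\sum_{\xi}\bigl(1-\xi^{p^{M-m-n}}\bigr)W(\xi)}
{\sum_{\xi}W(\xi)},
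\end{equation}
where $\xi$ runs over the solutions of $\xi^{p^{M-m}}=\z_{p^m}$.
The second is a formula of the same kind over an arbitrary $p$-adic field,
for any number of radicands (Theorem \ref{t:gen}). By iteration it reaches
every tower of radicals (Corollary \ref{c:all}). The third is an explicit,
almost integral, normal basis for Kummer extensions high in the cyclotomic
tower (Theorem \ref{t:partial} and Corollary \ref{c:basis}).

The method is the following. Let $L/K$ be the extension under study. A large
abelian extension $\Omega$ of $K$ contains an explicit element $y$ with the
valuation of a uniformizer of $L$. We bring $y$ down to $L$ by taking a
weighted average of its conjugates. The average keeps the leading term of $y$
provided that the weights are built from an element of $\Omega\otimes_KL$
which is almost integral and has trace $1$ in $\Omega$. Such elements exist
by a theorem of Tate \cite[\S3.2]{tate}, but its proof is an estimate of
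differents and does not exhibit one. We obtain one from the partial products
of a norm equation for the radicand. By Hilbert's Theorem 90 the resulting
sum is a normalized trace divided by its argument, and this bounds its
valuation.

Three remarks are in order.\\
(1) The tools are classical. Proposition \ref{p:tate} is a quantitative form
of an estimate of Tate \cite[\S3.1]{tate}. The averaging is modelled on his
normalized traces and on a standard fact in characteristic $p$: iterating the
Cartier operator on a differential with non-zero residue leaves a simple
pole. What we believe to be new is Theorem \ref{t:partial} and its use to
produce uniformizers.\\
(2) The sums are long, and we have not tried to minimize $M$. The formulas
are not meant to compete with algorithms on an individual field.\\
(3) Outside the case $K_{m,n}$, Lubin--Tate division points enter as
auxiliary numbers, which the summation eliminates.

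The paper is organized as follows. Section 2 collects the facts on traces and
ramification that we need. Section 3 constructs the elements of trace one,
and Section 4 turns them into uniformizers. Section 5 reduces arbitrary
radicals to irreducible ones of $p$-power exponent. Section 6 treats
$\Q_p(\z_{p^m},\sqrt[p^n]{a})$, with applications to integral bases and to
norm-compatible systems. Section 7 treats an arbitrary base field.

\section{Some results on traces and ramification}

\begin{nota}
A $p$-adic field is a finite extension of $\Q_p$ inside a fixed algebraic
closure $\overline{\Q}_p$. The valuation $v$ is normalized by $v(p)=1$, and
$\alpha\equiv\beta$ means $v(\alpha-\beta)>0$. For a $p$-adic field $F$ we
write $\OO_F$, $\m_F$ and $e_F$ for its ring of integers, its maximal ideal
and its absolute ramification index, so that $v(F^*)=e_F^{-1}\Z$. We fix
primitive roots of unity with $\z_{p^{j+1}}^p=\z_{p^j}$ and put
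$Q_j=\Q_p(\z_{p^j})$. The letter $\phi$ denotes Euler's function. For
ramification groups and the Herbrand function $\psi$ we follow
\cite[Chapter IV]{ser}.
\end{nota}

\begin{defi}
For an extension $E/F$ of $p$-adic fields with different
$\mathfrak{D}_{E/F}$, put
$$\delta(E/F)=v(\mathfrak{D}_{E/F})+\frac1{e_E}-\frac1{e_F}.$$
We call $z\in E^*$ \emph{extremal} for $E/F$ if
$v(\Tr_{E/F}z)=v(z)+\delta(E/F)$.
\end{defi}

\begin{lem}\label{l:delta}
The function $\delta$ is additive in towers and vanishes on tamely ramified
extensions. Moreover:

(i) $v(\Tr_{E/F}z)\geq v(z)+\delta(E/F)$ for all $z\in E$;

(ii) $0\leq\delta(E/F)\leq v([E:F])$;

(iii) if $E/F$ is Galois with group $G$, then
$$\delta(E/F)=\frac1{e_F}\int_0^\infty\Bigl(1-\frac1{|G^w|}\Bigr)dw.$$
\end{lem}
\begin{proof}
Additivity is the transitivity of the different. Write
$\mathfrak{D}_{E/F}=\m_E^d$ and $e=e_E/e_F$, so that
$\delta(E/F)=(d-e+1)/e_E$. We have $d\geq e-1$, with equality in the tame
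case. By \cite[Chapter III, Proposition 7]{ser},
$\Tr_{E/F}(\m_E^i)=\m_F^j$ with $j=\lfloor(i+d)/e\rfloor\geq(i+d-e+1)/e$.
This gives (i), and taking $z=1$ completes (ii). In the Galois case
$$d-e+1=\sum_{i\geq1}(|G_i|-1)=\int_0^\infty(|G_t|-1)\,dt$$
by \cite[Chapter IV, Proposition 4]{ser}. Substitute $t=\psi(w)$, for which
$dt=e\,dw/|G^w|$, to obtain (iii).
\end{proof}

\begin{defi}
Let $c\geq0$ be an integer. A $p$-adic field \emph{has breaks at most $c$} if
it is fixed pointwise by $\Gal(\overline{\Q}_p/\Q_p)^w$ for all $w>c$.
\end{defi}

This property passes to subfields, conjugates, composita and unramified
extensions.

\begin{lem}\label{l:breaks}
(i) Let $H/\Q_p$ be a finite Galois extension and $s=v([H:\Q_p])$. Then $H$
has breaks at most $2s$.

(ii) If $p$ is odd, $n\geq1$ and $a\in\Q_p^*$, then
$\Q_p(\z_{p^n},\sqrt[p^n]{a})$ has breaks at most $n+1$.
\end{lem}
\begin{proof}
(i) If $w>0$ and $\Gal(H/\Q_p)^w\neq1$, then all the ramification groups with
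upper index in $(0,w]$ have order at least $p$. Lemma \ref{l:delta} gives
$(1-1/p)w\leq\delta(H/\Q_p)\leq s$.

(ii) If $a\in\Z$ and $v(a)=1$, the last upper break of this field over $\Q_p$
is $n+\frac1{p-1}$, by \cite[Theorem 6.5 and Corollary 6.10]{viv}. Every
uniformizer of $\Q_p$ is such an integer times a $p^n$-th power. A general
$a$ is a uniformizer times a power of $p$, and we take a compositum.
\end{proof}

Part (ii) serves only to obtain the value $M=m+4n+2$. With (i) in its place,
the proofs of Section 6 work for a larger $M$.

\begin{pro}\label{p:tate}
Let $H$ be a $p$-adic field with breaks at most $c$, and put
$H_j=H(\z_{p^j})$. Let $M>n\geq1$ and assume that
$$\eps:=\frac{p^c}{\phi(p^{M-n})}<1.$$
Then $H_M/H_{M-n}$ is cyclic of degree $p^n$, and
$\delta(H_M/H_{M-n})\geq n-\eps$.
\end{pro}
\begin{proof}
Put $j=M-n$. Let $\widetilde H$ be the normal closure of $H$ over $\Q_p$, and
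let
$$\Delta=\Gal(\widetilde HQ_j/Q_j)\subset\Gamma=\Gal(\widetilde HQ_j/\Q_p).$$
Write $\psi=\psi_{Q_j/\Q_p}$. By
\cite[Chapter IV, Propositions 2 and 15]{ser} we have
$\Delta^{\psi(w)}=\Delta\cap\Gamma^w$. For $w>c$ this group fixes both
$\widetilde H$ and $Q_j$, so it is trivial. The slope of $\psi$ on $(i-1,i)$
is $\phi(p^{\min(i,j)})$ \cite[Chapter IV, \S4]{ser}, whence
$\psi(c)\leq p^c-1$. By Lemma \ref{l:delta},
$$\delta(H_j/Q_j)\leq\delta(\widetilde HQ_j/Q_j)\leq\frac{p^c-1}{\phi(p^j)}.$$
The different of $Q_M/Q_j$ is generated by $p^n$, so
\begin{equation}\label{e:cyc}
\delta(Q_M/Q_j)=M-j+\frac1{\phi(p^M)}-\frac1{\phi(p^j)}.
\end{equation}
Additivity now gives
$$\delta(H_M/H_j)=\delta(Q_M/Q_j)+\delta(H_M/Q_M)-\delta(H_j/Q_j)
\geq n-\eps.$$
The group $\Gal(H_M/H_j)$ embeds in $(1+p^j\Z_p)/(1+p^M\Z_p)$. The latter is
cyclic of order $p^n$, because $\eps<1$ forces $j\geq2$ when $p=2$. Since
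$v([H_M:H_j])\geq\delta(H_M/H_j)>n-1$, the embedding is onto.
\end{proof}

We end with what we need from Lubin--Tate theory. Let $K$ be a $p$-adic field
whose residue field has $q$ elements. For a uniformizer $\pi$ of $K$ choose
numbers $\lambda_j=\lambda_j(\pi)$ with
$$\lambda_1^{q-1}=-\pi,\qquad\lambda_j^q+\pi\lambda_j=\lambda_{j-1}
\quad(j\geq2).$$
By \cite{lt}, $K(\lambda_j)/K$ is abelian and totally ramified of degree
$(q-1)q^{j-1}$, with norm group $\pi^{\Z}(1+\m_K^j)$. The minimal polynomial
of $\lambda_j$ is Eisenstein with constant term $\pi$.

\begin{lem}\label{l:lt}
Let $M\geq1$ and $J=e_KM$, and let $F/K$ be the unramified extension of
degree $f=(q-1)q^{J-1}$.

(i) The field $\Omega=F(\lambda_J(\pi))$ is abelian over $K$, does not depend
on $\pi$, and contains $\z_{p^M}$. Moreover
$\Nm_{\Omega/F}(-\lambda_J(\pi))=\pi$.

(ii) If $t\in\OO_F$ and $\Tr_{F/K}t=1$, then $t\lambda_1/\lambda_J$ is
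extremal for $\Omega/K$.
\end{lem}
\begin{proof}
(i) The norm group of $\Omega$ is $\pi^{f\Z}(1+\m_K^J)$. It is independent of
$\pi$ because $f$ is the order of $\OO_K^*/(1+\m_K^J)$. The norm group of
$K(\z_{p^M})$ is the inverse image of $p^{\Z}(1+p^M\Z_p)$ under
$\Nm_{K/\Q_p}$. It contains $1+\m_K^J=1+p^M\OO_K$, and it contains $\pi^f$
because $\phi(p^M)$ divides $f$. So $\z_{p^M}\in\Omega$. The minimal
polynomial of $\lambda_J$ remains Eisenstein over $F$, which gives the norm.

(ii) For $j\geq2$, the minimal polynomial $X^q+\pi X-\lambda_{j-1}$ of
$\lambda_j$ over $K(\lambda_{j-1})$ shows that
$$\Tr_{K(\lambda_j)/K(\lambda_{j-1})}\Bigl(\frac1{\lambda_j}\Bigr)
=\frac{\pi}{\lambda_{j-1}},\qquad
\delta\bigl(K(\lambda_j)/K(\lambda_{j-1})\bigr)
=v(\pi)+v(\lambda_j)-v(\lambda_{j-1}).$$
The extensions $K(\lambda_1)/K$ and $\Omega/K(\lambda_J)$ are tame. Hence
$\delta(\Omega/K)=v(\pi^{J-1})-v(\lambda_1/\lambda_J)$, while
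$\Tr_{\Omega/K}(t\lambda_1/\lambda_J)=(q-1)\pi^{J-1}$. It remains to note
that $t$ is a unit, since it is integral and has trace $1$.
\end{proof}

\begin{oss}
Euler's formula \cite[Chapter III, \S6]{ser} gives an explicit $t$. Take
$t=\omega^{f-1}/h'(\omega)$, where $\omega$ is a root of unity of order
$q^f-1$ and $h$ is its minimal polynomial over $K$.
\end{oss}

\section{Partial norms and elements of trace one}

Let $\theta^N=a$. A sum $N^{-1}(1+c_1\theta^{-1}+\cdots+c_{N-1}\theta^{1-N})$
has trace $1$ whenever $X^N-a$ is irreducible over a field containing the
$c_j$. The next theorem shows how to choose the $c_j$ so that almost all of
the denominator $N$ cancels.

\begin{teo}\label{t:partial}
Let $F$ be a $p$-adic field, $a\in F^*$, $N=p^n$ with $n\geq1$, and
$\theta^N=a$. Assume that $F(\theta)$ has breaks at most $c$, that $M>n$, and
that $\eps=p^c/\phi(p^{M-n})<1$. Put
$$E=F(\z_{p^M}),\qquad E'=F(\z_{p^{M-n}}).$$
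Then $E/E'$ is cyclic of degree $N$. If $\rho$ generates its Galois group and
$\beta\in E$ satisfies $\Nm_{E/E'}\beta=a$, then
\begin{equation}\label{e:x}
x=\frac1N\sum_{j=0}^{N-1}\theta^{-j}\prod_{i=0}^{j-1}\rho^i(\beta)
\end{equation}
satisfies $v(x)\geq-\eps$.
\end{teo}
\begin{proof}
Proposition \ref{p:tate}, applied to $H=F(\theta)$, shows that
$E(\theta)/E'(\theta)$ is cyclic of degree $N$ and that
$\delta(E(\theta)/E'(\theta))\geq n-\eps$. Its Galois group injects into
$\Gal(E/E')$, which has order at most $N$. So the two groups are identified,
and $\rho$ extends to an automorphism of $E(\theta)$ fixing $\theta$.

The element $\beta/\theta$ has norm $a/\theta^N=1$ in $E'(\theta)$. By
Hilbert's Theorem 90 there is $w\in E(\theta)^*$ with
$\beta/\theta=\rho(w)/w$. The product telescopes:
$$\theta^{-j}\prod_{i=0}^{j-1}\rho^i(\beta)=\frac{\rho^j(w)}{w}.$$
Therefore
$$x=\frac{\Tr_{E(\theta)/E'(\theta)}(w)}{Nw},$$
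and Lemma \ref{l:delta}(i) gives $v(x)\geq(n-\eps)-n=-\eps$.
\end{proof}

\begin{oss}
The element $w$ does not occur in \eqref{e:x} and never has to be found. The
theorem holds for every root $\theta$ of $X^N-a$, whether or not this
polynomial is irreducible over $E$.
\end{oss}

The following consequence is not needed later. It is the explicit form of
Tate's theorem announced in the introduction.

\begin{cor}\label{c:basis}
Assume in addition that $[E(\theta):E]=N$, and let $\tau$ be the automorphism
of $E(\theta)/E$ with $\tau\theta=\z_N\theta$. Then the conjugates $\tau^ix$
form a basis of $E(\theta)$ over $E$. They have valuation at least $-\eps$,
and so do the coordinates in this basis of every element of
$\OO_{E(\theta)}$.
\end{cor}
\begin{proof}
Let $x^*$ be the element \eqref{e:x} attached to $a^{-1}$, $\beta^{-1}$ and
$\theta^{-1}$. Then $v(x^*)\geq-\eps$ as well. Since $\theta^l$ has trace
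zero for $0<|l|<N$,
$$\Tr_{E(\theta)/E}(\tau^ix\cdot\tau^{i'}x^*)
=\frac1N\sum_{j=0}^{N-1}\z_N^{(i'-i)j}.$$
So $(\tau^ix)$ and $(\tau^ix^*)$ are dual bases, and the coordinates of
$\alpha$ are the numbers $\Tr_{E(\theta)/E}(\alpha\cdot\tau^ix^*)$.
\end{proof}

\section{Uniformizers as weighted averages}

\begin{nota}
In this section $L/K$ is an extension of $p$-adic fields and $\Omega/K$ is a
finite Galois extension with group $G$. We do not assume that they are
linearly disjoint. For $x=\sum_\nu\omega_\nu\otimes\ell_\nu$ in
$\Omega\otimes_KL$ and $\sigma\in G$, put
$$x^\sigma=\sum_\nu\sigma(\omega_\nu)\ell_\nu\in\Omega L.$$
The map $x\mapsto x^\sigma$ is a ring homomorphism, and
$\sum_\sigma x^\sigma$ lies in $L$. We say that $x$ is an
\emph{$\eps$-weight} if
$$\sum_\nu\omega_\nu\Tr_{L/K}(\ell_\nu)=1\qquad\text{and}\qquad
v(x^\sigma)\geq-\eps\ \text{ for all }\sigma\in G.$$
\end{nota}

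\begin{pro}\label{p:avg}
Let $x$ be an $\eps$-weight and let $z\in\Omega$ be extremal for $\Omega/K$.
Then $S=\sum_{\sigma\in G}\sigma(z)x^\sigma$ is non-zero. The map
$$P:\Omega\otimes_KL\longrightarrow L,\qquad
P(y)=\frac1S\sum_{\sigma\in G}y^\sigma\,\sigma(z)\,x^\sigma,$$
is the identity on $L$ and satisfies
$v(P(y))\geq\min_\sigma v(y^\sigma)-\eps$.
\end{pro}
\begin{proof}
With $x$ written as above, we have
$$\Tr_{L/K}(S)=\sum_\nu\Tr_{\Omega/K}(z\omega_\nu)\Tr_{L/K}(\ell_\nu)
=\Tr_{\Omega/K}(z).$$
So $S\neq0$, and Lemma \ref{l:delta} gives
\begin{align*}
v(S)&\leq v(z)+\delta(\Omega/K)-\delta(L/K)\\
&\leq v(z)+\delta(\Omega L/K)-\delta(L/K)=v(z)+\delta(\Omega L/L).
\end{align*}
Restriction identifies $\Delta=\Gal(\Omega L/L)$ with a subgroup of $G$, and
$\tau(u^\sigma)=u^{\tau\sigma}$ for $\tau\in\Delta$ and
$u\in\Omega\otimes_KL$. Hence
$$\sum_{\sigma\in G}u^\sigma
=\sum_{\sigma\in\Delta\backslash G}\Tr_{\Omega L/L}(u^\sigma),$$
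and this has valuation at least
$\min_\sigma v(u^\sigma)+\delta(\Omega L/L)$. Taking $u=y(z\otimes1)x$ we get
$$v(S\cdot P(y))\geq\min_\sigma v(y^\sigma)+v(z)-\eps+\delta(\Omega L/L).$$
Subtracting the bound for $v(S)$ proves the inequality. Finally $P$ is
$L$-linear and $P(1)=1$.
\end{proof}

\begin{teo}\label{t:avg}
Let $x$ and $z$ be as in Proposition \ref{p:avg}, and assume that $L/K$ has
ramification index $p^k$. Let $\Omega_0\subset\Omega$ be a Galois extension
of $K$ with ramification index $e_0$. Let $y\in\Omega_0$ satisfy
$y^{p^k}/\pi\equiv1$ for a uniformizer $\pi$ of $K$. If $\eps<1/(e_0e_L)$,
then
\begin{equation}\label{e:avg}
\frac{\sum_{\sigma\in G}\sigma(yz)\,x^\sigma}
{\sum_{\sigma\in G}\sigma(z)\,x^\sigma}
\end{equation}
is a uniformizer of $L$.
\end{teo}
\begin{proof}
The residue field of $L$ is perfect, so $L$ has a uniformizer $\Pi$ with
$\Pi^{p^k}/\pi\equiv1$. For every $\sigma\in G$ we then have
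$(\sigma(y)/\Pi)^{p^k}\equiv1$, and therefore $\sigma(y)/\Pi\equiv1$. This
quotient lies in $\Omega_0L$. The inertia group of $\Omega_0L/L$ injects into
that of $\Omega_0/K$, so $e_{\Omega_0L}\leq e_0e_L$. It follows that
$$v(\sigma(y)-\Pi)\geq\frac1{e_L}+\frac1{e_0e_L}\qquad(\sigma\in G).$$
The element \eqref{e:avg} is $P(y\otimes1)$. By Proposition \ref{p:avg},
$$v\bigl(P(y\otimes1)-\Pi\bigr)=v\bigl(P(y\otimes1-1\otimes\Pi)\bigr)
\geq\frac1{e_L}+\frac1{e_0e_L}-\eps>v(\Pi).$$
So $P(y\otimes1)$ has the same valuation as $\Pi$.
\end{proof}

\section{Reduction to the prime power case}

We now isolate the radical extensions for which a formula is needed.

\begin{defi}
An extension $L/K$ of $p$-adic fields is \emph{tame radical} if $L=K(\alpha)$
with $\alpha^d\in K^*$ for some $d$ prime to $p$. It is \emph{pure} if
$L=K(\theta_1,\dots,\theta_r)$, where $\theta_i^{N_i}\in K^*$, each $N_i$ is
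a power of $p$, and $[L:K]=N_1\cdots N_r$.
\end{defi}

\begin{lem}\label{l:tame}
If $L=K(\alpha)$ is tame radical and $\pi$ is a uniformizer of $K$, then
$v(L^*)$ is generated by $v(\pi)$ and $v(\alpha)$. So some monomial
$\pi^i\alpha^j$ is a uniformizer of $L$.
\end{lem}
\begin{proof}
Let $e$ be the order of $v(\alpha)$ modulo $v(K^*)$. It divides $d$. Write
$\alpha^e=\pi^lu$ with $u$ a unit. Then $u^{d/e}\in\OO_K^*$, so $K(u)/K$ is
unramified. As $[L:K(u)]\leq e$, the ramification index of $L/K$ is
exactly $e$.
\end{proof}

For example, $K(\z_p)=K(\sqrt[p-1]{-p})$ is tame radical over $K$.

\begin{pro}\label{p:red}
Let $L=K(\theta)$ with $\theta^d\in K^*$ for some $d\geq1$. Then $L/K$ is a
tower of at most three extensions, each tame radical or pure.
\end{pro}
\begin{proof}
Write $d=d'p^l$ with $p\nmid d'$. The field $K_1=K(\theta^{p^l})$ is tame
radical over $K$, and $L=K_1(\eta)$ with $\eta=\theta^{d'}$. The order $N$ of
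$\eta$ in $L^*/K_1^*$ is a power of $p$; put $a=\eta^N$. If $X^N-a$ is
irreducible over $K_1$, then $L/K_1$ is pure.

Otherwise, by \cite[Chapter VI, Theorem 9.1]{lang}, there is $b\in K_1$ such
that either $p\mid N$ and $a=b^p$, or $4\mid N$ and $a=-4b^4$. In the first
case $\eta^{N/p}/b$ is a $p$-th root of unity, and in the second
$\eta^{N/2}/(2b^2)$ is a square root of $-1$. By the minimality of $N$, this
root of unity is not in $K_1$. So $L$ contains $K_2=K_1(\z_{2p})$, which is
tame radical over $K_1$ if $p$ is odd and pure if $p=2$. Repeat the argument
over $K_2$. Neither exception can now occur, so $L/K_2$ is pure.
\end{proof}

\section{$\Q_p(\z_{p^m},\sqrt[p^n]{a})/\Q_p$ when $p$ is odd}

\begin{nota}
In this section $p$ is odd, $m,n\geq1$, and $a\in\Q_p^*$ is not a $p$-th
power. We put
$$N=p^n,\qquad\theta^N=a,\qquad L=Q_m(\theta),\qquad M=m+4n+2,\qquad
D=\phi(p^{M-n}).$$
We write $\z=\z_{p^M}$, and $g$ is a positive integer which is a primitive
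root modulo $p^2$.
\end{nota}

\begin{lem}\label{l:deg}
The extension $L/Q_m$ is totally ramified of degree $N$.
\end{lem}
\begin{proof}
For any $p$-th root $\alpha$ of $a$, the field $\Q_p(\alpha)$ has degree $p$.
It does not contain $\z_p$, so it is not normal. Hence $a$ is not a $p$-th
power in any abelian extension of $\Q_p$, and $X^N-a$ is irreducible over
every such extension \cite[Chapter VI, Theorem 9.1]{lang}. This applies to
all the unramified extensions of $Q_m$.
\end{proof}

We begin with $a=p$, where only roots of unity are needed.

\begin{teo}\label{t:tate}
Let $a=p$. The denominator in \eqref{e:pi} is non-zero, and $\pi_{m,n}$ is a
uniformizer of $K_{m,n}=\Q_p(\z_{p^m},\theta)$.
\end{teo}
\begin{proof}
We apply Theorem \ref{t:avg} with $K=Q_m$, $\Omega=Q_M$ and $k=n$.

\emph{The weight.} Let $\gamma$ be the generator of $\Gal(Q_M/\Q_p)$ with
$\gamma(\z)=\z^g$. Then $\rho=\gamma^D$ generates $\Gal(Q_M/Q_{M-n})$. The
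element $\beta=\prod_{i=0}^{D-1}\gamma^i(1-\z)$ satisfies
$$\Nm_{Q_M/Q_{M-n}}(\beta)=\Nm_{Q_M/\Q_p}(1-\z)=p.$$
The corresponding sum \eqref{e:x} is
$$x=\frac1N\sum_{j=0}^{N-1}\theta^{-j}\prod_{i=0}^{jD-1}
\bigl(1-\z^{g^i}\bigr),$$
which we regard as an element of $\Omega\otimes_KL$. For
$\sigma\in\Gal(\Omega/K)$, the number $x^\sigma$ is the sum \eqref{e:x}
attached to $\sigma(\beta)$, which also has norm $p$. By Lemma
\ref{l:breaks}(ii) we may take $c=n+1$ in Theorem \ref{t:partial}, with
$F=\Q_p$. Thus $v(x^\sigma)\geq-\eps$, where
\begin{equation}\label{e:eps}
\eps=\frac{p^{n+1}}{\phi(p^{M-n})}=\frac1{(p-1)p^{m+2n}}.
\end{equation}
By Lemma \ref{l:deg}, $\Tr_{L/K}(\theta^{-j})=0$ for $0<j<N$. So $x$ is an
$\eps$-weight.

\emph{The extremal element.} The conjugates of $\z$ over $K$ are the roots
$\xi$ of $X^{p^{M-m}}-\z_{p^m}$. The logarithmic derivative of this
polynomial at $X=1$ gives
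\begin{equation}\label{e:tr}
\Tr_{Q_M/Q_m}\Bigl(\frac1{1-\z}\Bigr)=\frac{p^{M-m}}{1-\z_{p^m}}.
\end{equation}
Comparing with \eqref{e:cyc} for $j=m$, we see that $z=1/(1-\z)$ is extremal.

\emph{The element to be averaged.} Let $\Omega_0=Q_{m+n}$, so that $e_0=p^n$,
and let $y=1-\z_{p^{m+n}}$. The difference $y^{p^n}-(1-\z_{p^m})$ is
divisible by $p$, and $v(1-\z_{p^m})<1$. Hence
$y^{p^n}/(1-\z_{p^m})\equiv1$. By Lemma \ref{l:deg},
$e_0e_L=(p-1)p^{m+2n-1}$, so \eqref{e:eps} gives $\eps<1/(e_0e_L)$.

All the hypotheses are satisfied. If $\sigma(\z)=\xi$, then
$\sigma(z)x^\sigma=W(\xi)/N$ and $\sigma(y)=1-\xi^{p^{M-m-n}}$. So
\eqref{e:avg} is $\pi_{m,n}$.
\end{proof}

A general $a$ need not be a norm from $Q_M$, but it becomes one after an
unramified base change. Let $F/\Q_p$ be unramified of degree $\phi(p^M)$, let
$t\in\OO_F$ have trace $1$, and put $\Omega=F(\z)$. Let $\gamma$ be the
automorphism of $\Omega/F$ with $\gamma(\z)=\z^g$. Put
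$$b=(1-\z)^{v(a)-1}\,\lambda_M\bigl(ap^{1-v(a)}\bigr).$$
Lemma \ref{l:lt}(i) for $K=\Q_p$ and a comparison of degrees show that
$\Omega=F(\lambda_M(ap^{1-v(a)}))$. In particular $b\in\Omega$.

\begin{teo}\label{t:qp}
For $\sigma\in\Gal(\Omega/Q_m)$ put
$$W_\sigma=\sum_{j=0}^{N-1}\theta^{-j}\,
\sigma\Bigl(\frac t{1-\z}\prod_{i=0}^{jD-1}\gamma^i(b)\Bigr).$$
Then $\sum_\sigma W_\sigma\neq0$, and
$$\frac{\sum_\sigma\sigma(1-\z_{p^{m+n}})\,W_\sigma}{\sum_\sigma W_\sigma}$$
is a uniformizer of $\Q_p(\z_{p^m},\theta)$.
\end{teo}
\begin{proof}
Since $[\Omega:F]$ is even, Lemma \ref{l:lt}(i) gives
$\Nm_{\Omega/F}(b)=p^{v(a)-1}\cdot ap^{1-v(a)}=a$. So, with $\rho=\gamma^D$,
the element $\beta=\prod_{i=0}^{D-1}\gamma^i(b)$ has norm $a$ from $\Omega$
to $F(\z_{p^{M-n}})$. The same holds for each $\sigma(\beta)$, because
$\Omega/\Q_p$ is abelian and $\sigma(a)=a$. The field $F(\theta)$ has breaks
at most $n+1$ by Lemma \ref{l:breaks}(ii). By Theorem \ref{t:partial} and
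Lemma \ref{l:deg}, the sum \eqref{e:x} is an $\eps$-weight in
$\Omega\otimes_{Q_m}L$, with $\eps$ as in \eqref{e:eps}.

The element $z=t/(1-\z)$ has trace \eqref{e:tr} in $Q_m$. As $t$ is a unit
and $\delta(\Omega/Q_m)=\delta(Q_M/Q_m)$, it is extremal. We conclude by
Theorem \ref{t:avg}, with the same $y$ and $\Omega_0$ as before.
\end{proof}

We give two applications of Theorem \ref{t:tate}. The first is global.

\begin{cor}
The number $\pi_{m,n}$ lies in the number field $\Q(\z_{p^m},\sqrt[p^n]{p})$,
of degree $d=(p-1)p^{m+n-1}$. The powers
$1,\pi_{m,n},\dots,\pi_{m,n}^{d-1}$ form a basis over $\Z_{(p)}$ of its ring
of integers localized at $p$. At every other prime the order
$\Z[\z_{p^m},\sqrt[p^n]{p}]$ is maximal.
\end{cor}
\begin{proof}
The numbers $\xi$ in \eqref{e:pi} form a full set of conjugates over
$\Q(\z_{p^m})$, which proves the first assertion. By Lemma \ref{l:deg} the
prime $p$ is totally ramified in the number field, so the second follows from
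Theorem \ref{t:tate}. The discriminant of the order is a power of $p$ up to
sign, which proves the third.
\end{proof}

The second application concerns the whole tower. Choose compatible roots of
$p$, and put
$$L_k=K_{k,k},\qquad\pi_k=\pi_{k,k},\qquad
\nu_k=\Nm_{L_{k+1}/L_k}(\pi_{k+1}).$$
Then $\nu_k$ is a uniformizer of $L_k$; let $h_k$ be its minimal polynomial
over $\Q_p$. Define $u_k\in L_k$ by $u_1=\pi_1$ and
$$u_{k+1}=R_k(\pi_{k+1}),\qquad
R_k(X)=\sum_{\iota\in\Gal(L_k/\Q_p)}
\frac{\iota(u_k)\,h_k(X)}{(X-\iota(\nu_k))\,h_k'(\iota(\nu_k))}.$$

\begin{cor}\label{c:norms}
The limits $\varpi_k=\lim_{l\to\infty}\Nm_{L_l/L_k}(u_l)$ exist. Each
$\varpi_k$ is a uniformizer of $L_k$, and
$\Nm_{L_{k+1}/L_k}(\varpi_{k+1})=\varpi_k$. Thus $(\varpi_k)_k$ is a
uniformizer of the field of norms of the false Tate curve extension.
\end{cor}
\begin{proof}
The polynomial $R_k$ is the unique polynomial over $\Q_p$ of degree less than
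$[L_k:\Q_p]$ with $R_k(\nu_k)=u_k$. Suppose that $u_k$ is a uniformizer.
Since $\OO_{L_k}=\Z_p[\nu_k]$, we have $R_k\in\Z_p[X]$, $R_k(0)\in p\Z_p$ and
$R_k'(0)\in\Z_p^*$. So $u_{k+1}$ is a uniformizer too, and by induction all
the $u_k$ are.

The union of the $L_k$ is a totally ramified $p$-adic Lie extension, hence is
arithmetically profinite by \cite{sen}. By \cite[\S\S2.2--2.3]{win} there are
integers $r_k\to\infty$ with the following two properties. The norms induce
ring homomorphisms
$$\OO_{L_{k+1}}/\m_{L_{k+1}}^{r_{k+1}}\longrightarrow
\OO_{L_k}/\m_{L_k}^{r_k}.$$
Moreover, for any sequence $(u_k)$ whose classes are compatible under these
maps, the limits $\varpi_k$ exist and are norm-compatible.

A homomorphism of finite $\Z_p$-algebras of $p$-power order is automatically
$\Z_p$-linear, so it commutes with $R_k$. Therefore
$\Nm_{L_{k+1}/L_k}(u_{k+1})$ is congruent to $R_k(\nu_k)=u_k$ modulo
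$\m_{L_k}^{r_k}$, which is the required compatibility. Finally $\varpi_k$ is
a limit of uniformizers of $L_k$.
\end{proof}

\section{$K(\sqrt[N_1]{a_1},\dots,\sqrt[N_r]{a_r})/K$ when $K$ is arbitrary}

Now $p$ is any prime, and $K$ is any $p$-adic field, with uniformizer $\pi$
and residue field of $q$ elements. Let $L=K(\theta_1,\dots,\theta_r)$ be
pure, with
$$\theta_i^{N_i}=a_i\in K^*,\qquad N_i=p^{n_i}>1,\qquad n=\max_in_i.$$
Let $p^k$ be the ramification index of $L/K$. Let $s=v([\widetilde L:\Q_p])$,
where $\widetilde L$ is the normal closure of $L$ over $\Q_p$. Choose $M>n$
such that
\begin{equation}\label{e:M}
\phi(p^{M-n})>r\,p^{2s}(q-1)q^ke_L.
\end{equation}
Let $J$, $F$, $\Omega$ and $t$ be as in Lemma \ref{l:lt}, and write
$\lambda_j=\lambda_j(\pi)$, $\z=\z_{p^M}$ and $E=F(\z)\subset\Omega$. With
$\mu_i=e_Kv(a_i)$, put
$$b_i=\Nm_{\Omega/E}\Bigl((-\lambda_J)^{\mu_i-1}\cdot
\bigl(-\lambda_J(a_i\pi^{1-\mu_i})\bigr)\Bigr).$$
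Let $T_i$ be the set of elements of $\Gal(E/F)$ which send $\z$ to $\z^u$
with $0<u<p^{M-n_i}$. Let $\rho_i\in\Gal(E/F)$ send $\z$ to
$\z^{1+p^{M-n_i}}$; its existence is shown in the proof below. Put
$$\beta_i=\prod_{\tau\in T_i}\tau(b_i),\qquad
x_i=\frac1{N_i}\sum_{j=0}^{N_i-1}
\Bigl(\prod_{l=0}^{j-1}\rho_i^l(\beta_i)\Bigr)\otimes\theta_i^{-j}
\ \in\ \Omega\otimes_KL.$$

\begin{teo}\label{t:gen}
Let $y=-\lambda_{k+1}^{(q-1)q^k/p^k}$ and $z=t\lambda_1/\lambda_J$. Then
$$\frac{\sum_{\sigma\in\Gal(\Omega/K)}\sigma(yz)\,x_1^\sigma\cdots x_r^\sigma}
{\sum_{\sigma\in\Gal(\Omega/K)}\sigma(z)\,x_1^\sigma\cdots x_r^\sigma}$$
is well defined and is a uniformizer of $L$.
\end{teo}
\begin{proof}
Put $\eps_i=p^{2s}/\phi(p^{M-n_i})$ and $\eps=\sum_i\eps_i$. By \eqref{e:M},
\begin{equation}\label{e:small}
\eps<\frac1{(q-1)q^ke_L}\leq1.
\end{equation}
The field $F(\theta_i)$ lies in an unramified extension of $\widetilde L$, so
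it has breaks at most $2s$ by Lemma \ref{l:breaks}(i). By Theorem
\ref{t:partial}, $E$ is cyclic of degree $N_i$ over
$E_i'=F(\z_{p^{M-n_i}})$. Hence $\Gal(E/E_i')$ consists of all the maps
$\z\mapsto\z^u$ with $u-1$ divisible by $p^{M-n_i}$. It is generated by
$\rho_i$, and $T_i$ is a set of representatives for its cosets in
$\Gal(E/F)$. Since $a_i\pi^{1-\mu_i}$ is a uniformizer of $K$, Lemma
\ref{l:lt}(i) gives
$$\Nm_{E/E_i'}(\beta_i)=\Nm_{E/F}(b_i)=\pi^{\mu_i-1}\cdot a_i\pi^{1-\mu_i}
=a_i.$$
As $\Omega/K$ is abelian, every $\sigma(\beta_i)$ lies in $E$ and has the
same norm. Theorem \ref{t:partial} now gives $v(x_i^\sigma)\geq-\eps_i$ for
all $\sigma$.

Since $L/K$ is pure, $L$ is the tensor product of the fields $K(\theta_i)$.
So a monomial $\prod_i\theta_i^{-j_i}$ with $0\leq j_i<N_i$ has trace zero
unless all the $j_i$ vanish. It follows that $x=x_1\cdots x_r$ is an
$\eps$-weight. The element $z$ is extremal by Lemma \ref{l:lt}(ii).

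Condition \eqref{e:M} implies $J\geq M>k$, so $\Omega$ contains
$\Omega_0=K(\lambda_{k+1})$, whose ramification index over $K$ is
$e_0=(q-1)q^k$. The Eisenstein equation of $\lambda_{k+1}$ gives
$\lambda_{k+1}^{e_0}/\pi\equiv-1$. Hence
$y^{p^k}/\pi\equiv(-1)^{p^k+1}\equiv1$. By \eqref{e:small}, Theorem
\ref{t:avg} applies.
\end{proof}

\begin{oss}
The formula uses the ramification index $p^k$, but this need not be known in
advance. Choose $M$ as if $L/K$ were totally ramified, and evaluate the
formula for each $k$ with $p^k\mid[L:K]$. By Proposition \ref{p:avg} all the
results have positive valuation. By the theorem one of them is a uniformizer,
so any result of least valuation is one.
\end{oss}

\begin{cor}\label{c:all}
Let $K$ be a $p$-adic field with a given uniformizer.

(i) If $L$ is obtained from $K$ by adjoining finitely many radicals in
succession, then a uniformizer of $L$ is obtained by finitely many
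applications of Lemma \ref{l:tame} and Theorem \ref{t:gen}.

(ii) For $L=K(\z_d,\sqrt[d]{a_1},\dots,\sqrt[d]{a_r})$, with any $d\geq1$ and
$a_i\in K^*$, two applications of Theorem \ref{t:gen} suffice if $p$ is odd,
and three if $p=2$.
\end{cor}
\begin{proof}
Part (i) follows from Proposition \ref{p:red}. For (ii), write $d=d'p^l$ with
$p\nmid d'$. Adjoining $\z_{d'}$ and the $\sqrt[d']{a_i}$ requires only Lemma
\ref{l:tame}. If $l\geq1$, so does adjoining $\z_p$. If $p=2$ and $l\geq2$ we
next adjoin $\z_4$, which is a pure step. The adjunction of $\z_{p^l}$ is then
pure, by the proof of Proposition \ref{p:red}. Over the resulting field $K'$,
the extension $L$ is Kummer of exponent dividing $p^l$. The $p^l$-th roots of
the $a_i$ generate a subgroup of $L^*/K'^*$ of order $[L:K']$. Decomposing it
into cyclic factors shows that $L/K'$ is pure.
\end{proof}

\begin{oss}
Galois groups of $p$-adic fields are solvable, so every finite extension
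$L_0/K$ lies in a tower $L$ as in (i). Let $\Pi$ be a uniformizer of $L$, let
$L_1/L_0$ be the maximal unramified subextension of $L/L_0$, and let $\omega$
be a root of unity generating the residue field of $L_1$. Since the trace of
the residue extension is non-zero, one of the numbers
$\Tr_{L_1/L_0}(\omega^i\Nm_{L/L_1}\Pi)$ with $0\leq i<[L_1:L_0]$ is a
uniformizer of $L_0$. In this sense the construction reaches every $p$-adic
field, once the field has been embedded in a tower of radicals.
\end{oss}

\begin{thebibliography}{99}

\bibitem{bl} \textsc{H. Bellemare and A. Lei}, \textit{Explicit uniformizers
for certain totally ramified extensions of the field of $p$-adic numbers}.
Abh. Math. Semin. Univ. Hambg. \textbf{90} (2020), 73--83.

\bibitem{car} \textsc{X. Caruso}, \textit{Repr\'esentations galoisiennes
$p$-adiques et $(\varphi,\tau)$-modules}. Duke Math. J. \textbf{162} (2013),
2525--2607.

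\bibitem{kom} \textsc{K. Komatsu}, \textit{An integral basis of the algebraic
number field $\Q(\sqrt[l]{a},\sqrt[l]{1})$}. J. reine angew. Math.
\textbf{288} (1976), 152--153.

\bibitem{lang} \textsc{S. Lang}, \textit{Algebra}, revised third edition.
Graduate Texts in Mathematics 211, Springer, 2002.

\bibitem{lt} \textsc{J. Lubin and J. Tate}, \textit{Formal complex
multiplication in local fields}. Ann. of Math. \textbf{81} (1965), 380--387.

\bibitem{sen} \textsc{S. Sen}, \textit{Ramification in $p$-adic Lie
extensions}. Invent. Math. \textbf{17} (1972), 44--50.

\bibitem{ser} \textsc{J.-P. Serre}, \textit{Local Fields}. Graduate Texts in
Mathematics 67, Springer, 1979.

\bibitem{tate} \textsc{J. Tate}, \textit{$p$-divisible groups}. Proceedings
of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem{viv} \textsc{F. Viviani}, \textit{Ramification groups and Artin
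conductors of radical extensions of $\Q$}. J. Th\'eor. Nombres Bordeaux
\textbf{16} (2004), 779--816.

\bibitem{wy1} \textsc{S. Wang and Y. Yuan}, \textit{Uniformizer of the false
Tate curve extension of $\Q_p$}. Ramanujan J. \textbf{58} (2022).

\bibitem{wy2} \textsc{S. Wang and Y. Yuan}, \textit{Uniformizer of the false
Tate curve extension of $\Q_p$ (II)}. Int. J. Number Theory \textbf{20}
(2024).

\bibitem{wes} \textsc{J. Westlund}, \textit{On the fundamental number of the
algebraic number-field $k(\sqrt[p]{m})$}. Trans. Amer. Math. Soc. \textbf{11}
(1910), 388--392.

\bibitem{win} \textsc{J.-P. Wintenberger}, \textit{Le corps des normes de
certaines extensions infinies de corps locaux; applications}. Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

\bibitem{yuan} \textsc{Y. Yuan}, \textit{Non-liftability of the field of
norms of the $p$-adic false Tate curve extension}. arXiv:2610.35006 (2026).

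\end{thebibliography}

\end{document}
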